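\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf H}
\newcommand{\bH}{\overline{\mathbf H}}
\newcommand{\bA}{\overline{\mathbf A}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Area}{\operatorname{Area}}
\newenvironment{pf}[1][Proof]{\par\textbf{#1:} }{\hfill Q.E.D.\par\vspace{.1in}}

\keywords{$\beta$-symplectic critical surfaces, compactness, twistor lift, branch point.}

\begin{document}

\title[Compactness of symplectic critical surfaces]
{A short proof of the compactness of $\beta$-symplectic critical surfaces in a K\"ahler surface}
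\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Han, Li and Sun for $\beta$-symplectic critical surfaces. It rests on the fact that $\tan(\alpha/2)e^{\beta/\cos\alpha}$ is the length of a holomorphic section of a line bundle. Besides a genus bound, we need a bound for $\int\cos^{-q}\alpha\,d\mu$ only for some $q>0$, instead of some $q>4$. The limit extends across the singular set as a smooth map. Two examples show that it can have branch points, and that tangent planes of unrelated sheets can meet along a line, so two clauses of the original statement have to be qualified.
\end{abstract}

\maketitle

{\bf Mathematics Subject Classification (2020):} 53C42 (primary), 53C28, 58J05 (secondary).

\section{Introduction}

Let $M$ be a closed K\"ahler surface, with complex structure $J$ and K\"ahler form $\omega=\langle J\cdot,\cdot\rangle$. By a surface we mean a smooth immersion $F:\Sigma\to M$ of an oriented $2$-manifold. Closed surfaces are taken to be connected (but see Remark \ref{rmk-conn}). The K\"ahler angle $\alpha$ of Chern and Wolfson \cite{CW} is given by
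$$F^*\omega=\cos\alpha\,d\mu,$$
and $\Sigma$ is called {\em symplectic} when $\cos\alpha>0$.

Han and Li \cite{HL} (for $\beta=1$) and Han, Li and Sun \cite{HLS1} introduced the functionals
$$L_\beta=\int_\Sigma\frac{1}{\cos^\beta\alpha}\,d\mu$$
on symplectic surfaces. Their critical points, the {\em $\beta$-symplectic critical surfaces}, are the solutions of
\begin{equation}\label{EL}
\cos^3\alpha\,\HH=\beta\,(J(J\nabla\cos\alpha)^\top)^\perp,
\end{equation}
where $\HH$ denotes the mean curvature vector. The program of \cite{HLS1} is to pass from minimal surfaces to holomorphic curves by letting $\beta$ run from $0$ to $\infty$. As a step in this program, a compactness theorem was obtained in \cite{HLS2} under the hypothesis (\ref{hyp}) below with $q>4$. We know of no other proof of it. Here we prove it in the following form.

\vspace{.1in}

\noindent\textbf{Main Theorem}
{\em Suppose that $\Sigma_i$ are closed $\beta_i$-symplectic critical surfaces in $M$ of genus at most $g_0$, that $\beta_i\to\beta_0\in(0,\infty)$, and that for some $q>0$
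\begin{equation}\label{hyp}
\int_{\Sigma_i}\frac{1}{\cos^q\alpha_i}\,d\mu_i\le C_1 .
\end{equation}
After passing to a subsequence, there are a finite set $\cS\subset M$ and a $\beta_0$-symplectic critical surface $\Sigma$, properly immersed in $M\setminus\cS$, with the following properties.

{\rm(1)} $\Sigma_i\to\Sigma$ in $C^l$, for every $l$, on compact subsets of $M\setminus\cS$, and $\Sigma_i\to\overline\Sigma=\Sigma\cup\cS$ in Hausdorff distance.

{\rm(2)} At each $p\in\cS$ there is a bubble which, under an isometry $T_pM\cong\mathbb C^2$, is a smooth, complete, non-flat holomorphic curve.

{\rm(3)} Near $p\in\cS$, the surface $\Sigma$ consists of finitely many conformally parametrized punctured discs $F_k:D\setminus\{0\}\to M$. Each $F_k$ extends to a $C^\infty$ map on $D$, and in normal coordinates at $p$
\begin{equation}\label{expansion}
F_k(z)=z^{m_k}v_k+O(|z|^{m_k+1}),\qquad m_k\ge1,\quad v_k\ne0,
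\end{equation}
where $\mathbb C$ acts on $T_pM$ through an orthogonal complex structure $I_k$. Thus every component of $\Sigma$ extends smoothly across $\cS$ to a closed $\beta_0$-symplectic critical surface, branched exactly where $m_k\ge2$.

{\rm(4)} The tangent cone of $\Sigma\cup\cS$ at $p$ is unique. It is the union of the planes $P_k=\mathrm{span}(v_k,I_kv_k)$, with multiplicities $m_k$. If the $k$th and $l$th discs are joined, then $I_k=I_l$, so $P_k$ and $P_l$ either coincide or meet only at the origin.}

\vspace{.1in}

Two discs are called {\em joined} if they come from the same local piece of $\Sigma_i$. Precisely, for every small $s$ and infinitely many $i$, the circles which approximate their intersections with $\partial B_s(p)$ lie in one component of $\Sigma_i\cap\overline B_s(p)$. Taking $q=\beta_0/2$, we see that (\ref{hyp}) may be replaced by a bound for the energies $L_{\beta_i}(\Sigma_i)$ themselves.

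The statement in \cite{HLS2} calls the extended components smooth and says that the planes meet at only one point, without mentioning branch points or joined discs. If this is read as saying that the extension is an immersion, or that any two distinct planes are transverse, then it is false. The appendix gives counterexamples to both readings, with $\Sigma_i$ connected and embedded. This is the reason for the wording of (3) and (4). In (2), as in the proof in \cite{HLS2}, the complex structure need not be $J$.

The new ingredient is that (\ref{EL}) is a linear Cauchy--Riemann equation for a section $\Phi$ of a line bundle, with $|\Phi|=\tan(\alpha/2)e^{\beta/\cos\alpha}$. For $\beta=0$ this is the twistor description of minimal surfaces due to Eells and Salamon \cite{ES}; see also Webster \cite{Web} and Wolfson \cite{Wo}. It shortens each part of the argument. Since $\Delta\log|\Phi|$ is bounded, one differential inequality replaces the Moser iteration. Regularity comes from the equation for $\Phi$, so the second order system (\ref{EL}) and its symbol are never written out. The same equation makes the bubbles holomorphic and removes the singularities. The tangent cone is then read off from a Taylor expansion, without varifold compactness. The use of the total curvature to locate $\cS$ is that of Choi--Schoen \cite{CS} and Anderson \cite{An}, as in \cite{HLS2}.

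We use no result of \cite{HLS2}, nor Gromov's compactness theorem. Apart from linear elliptic theory, the analytic results we quote are the Michael--Simon inequality, the Arzel\`a--Ascoli theorem for immersions, Wente's lemma and unique continuation. Each is stated where it is needed.

Section 2 constructs $\Phi$. Section 3 contains the global estimates and Section 4 the local ones. The Main Theorem is proved in Section 5, and the two examples are in the appendix.

\section{A Holomorphic Section}

In this section we rewrite (\ref{EL}) as a first order equation.

The self-dual $2$-forms, viewed as skew endomorphisms, form a parallel bundle $\cE\subset\mathrm{End}(TM)$ whose fibres are copies of the imaginary quaternions. We normalize its metric so that $\langle Pv,Qv\rangle=\langle P,Q\rangle|v|^2$. If $P\perp Q$, then $PQ=-QP\in\cE$. The unit vectors of $\cE$ are the orthogonal complex structures which induce the orientation of $M$, and every oriented $2$-plane is a complex line for exactly one of them. So the tangent planes of $\Sigma$ define a unit section $I$ of $F^*\cE$, and $\langle I,J\rangle=\cos\alpha$.

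The unit sphere in a fibre of $\cE$ has the complex structure $P\mapsto PI$ on its tangent plane $I^\perp$. In particular, as $J$ is parallel, $\cL=J^\perp$ is a Hermitian line bundle over $M$ with a unitary connection. Let $K$ be a bound for its curvature. The stereographic projection
$$\sigma(I)=\frac{I-\cos\alpha\,J}{1+\cos\alpha}\in\cL$$
is holomorphic on each sphere, since it is conformal and $d\sigma=\frac12\mathrm{id}$ at $J$. For $\beta>0$ and $\cos\alpha>0$ we put
\begin{equation}\label{Phi}
f=\frac1{\cos\alpha},\qquad \Phi=\Psi_\beta(I)=e^{\beta f}\sigma(I),\qquad\text{so that}\quad |\Phi|=e^{\beta f}\tan\frac\alpha2 .
\end{equation}
The map $\Psi_\beta$ is a diffeomorphism from each open hemisphere $\{\cos\alpha>0\}$ onto the fibre of $\cL$. It depends smoothly on $\beta$ and commutes with parallel transport.

\begin{theorem}\label{thm-hol}
In oriented isothermal coordinates $(x,y)$ on a $\beta$-symplectic critical surface,
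\begin{equation}\label{CR}
\nabla_y\Phi=\sqrt{-1}\,\nabla_x\Phi .
\end{equation}
\end{theorem}

\begin{pf}
Differentiating $F_y=IF_x$ and $F_x=-IF_y$, we get
\begin{equation}\label{tension}
\nabla_xF_x+\nabla_yF_y=(\nabla_yI)F_x-(\nabla_xI)F_y .
\end{equation}
The left side is $|F_x|^2\HH$. Write $c=\cos\alpha$ and $J=cI+N$. Since $N\perp I$, the endomorphism $N$ takes tangent vectors to normal vectors. Hence $(J(J\nabla c)^\top)^\perp=cNI\nabla c$, and (\ref{EL}) reads
\begin{equation}\label{H}
\HH=-\beta NI\nabla f .
\end{equation}
Now $|F_x|^2\nabla f=(f_x+f_yI)F_x$, and an element of $\cE$ is determined by its value on $F_x$. So (\ref{tension}) and (\ref{H}) give
$$\nabla_yI-\beta f_yN=(\nabla_xI-\beta f_xN)I .$$
Apply the complex linear map $d\sigma$ to this identity, and put $w=\sigma(I)$. As $\langle N,J\rangle=1-c^2$,
$$d\sigma(N)=\frac{N-(1-c^2)J}{1+c}-(1-c)w=-w .$$
Therefore $\nabla_yw+\beta f_yw=\sqrt{-1}\,(\nabla_xw+\beta f_xw)$, which is (\ref{CR}).
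\end{pf}

\begin{corollary}
Where $\Phi\ne0$, the function $u=\log|\Phi|$ satisfies
\begin{equation}\label{u}
|\Delta u|\le K,\qquad |\HH|\le|\nabla u| .
\end{equation}
On all of $\Sigma$,
\begin{equation}\label{Bochner}
\tfrac12\Delta|\Phi|^2\ge|\nabla\Phi|^2-K|\Phi|^2 .
\end{equation}
\end{corollary}

\begin{pf}
By (\ref{CR}), $\nabla\Phi=(du+\sqrt{-1}*du)\Phi$, so the curvature of $F^*\cL$ is $\sqrt{-1}\,\Delta u\,d\mu$. Both terms of $u=\beta f+\log\tan(\alpha/2)$ increase with $\alpha$, so $|\HH|\le\beta|\nabla f|\le|\nabla u|$ by (\ref{H}). Finally, $\frac12\Delta|\Phi|^2-|\nabla\Phi|^2$ equals $|\Phi|^2\Delta u$ where $\Phi\ne0$, and vanishes where $\Phi=0$.
\end{pf}

The identity for $\Delta u$ is the equation for $\Delta\cos\alpha$ of \cite{HLS1} in a new variable.

On the total space of $\cL$, let $\cJ_\beta$ be the almost complex structure which acts at the point $\Psi_\beta(I)$ as $I$ on the horizontal space and as $\sqrt{-1}$ on the vertical space. Then $F_y=IF_x$ and (\ref{CR}) together say that the lift $U=(F,\Phi):\Sigma\to\cL$ satisfies
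\begin{equation}\label{lift}
U_y=\cJ_\beta(U)U_x .
\end{equation}

\section{Estimates for the K\"ahler Angle, the Total Curvature and the Area}

In this section we derive the bounds which are uniform along the sequence. Fix an isometric embedding $M\subset\mathbb R^n$. Balls $B_s(p)$ are Euclidean, and $\Sigma\cap B$ stands for $F^{-1}(B)$. Let $\bA$ and $\bH$ be the second fundamental form and the mean curvature vector of $\Sigma$ in $\mathbb R^n$, so that $|\bH|\le|\HH|+C(M)$. The Michael--Simon inequality \cite{MS} states that
\begin{equation}\label{MS}
\|v\|_{L^2}\le C\int\big(|\nabla v|+|\bH|v\big)
\end{equation}
for compactly supported Lipschitz functions $v\ge0$ on any surface immersed in a Euclidean space. We combine it with truncation in the manner of De Giorgi and Stampacchia.

\begin{theorem}\label{thm-sup}
There is $\varepsilon=\varepsilon(M)>0$ such that, on a closed $\beta$-symplectic critical surface, $\Area\{u>t_0\}\le\varepsilon$ implies $u\le t_0+1$.
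\end{theorem}

\begin{pf}
For $t\ge t_0$ let $v=(u-t)_+$, $m(t)=\int v$ and $a(t)=\Area\{u>t\}\le\varepsilon$. Then $m$ is Lipschitz and $m'=-a$ almost everywhere. The function $v$ vanishes near the zeros of $\Phi$, so by (\ref{u})
$$\int|\nabla v|^2=-\int v\Delta u\le Km,\qquad |\HH|v\le|\nabla v|v .$$
Hence (\ref{MS}) and the Cauchy--Schwarz inequality give
$$\|v\|_{L^2}\le C_0\sqrt{am}+C_0(\sqrt m+\sqrt a)\|v\|_{L^2},\qquad C_0=C_0(M).$$
Take $\varepsilon=(4C_0)^{-2}$. Whenever $m\le\varepsilon$, the last term can be absorbed, and $m\le\sqrt a\,\|v\|_{L^2}\le2C_0a\sqrt m$. That is,
$$2\sqrt{\varepsilon m}\le a .$$
This excludes $m=\varepsilon$. As $m$ is continuous and vanishes for large $t$, we have $m<\varepsilon$ on all of $[t_0,\infty)$. So $(\sqrt m)'\le-\sqrt\varepsilon$ as long as $m>0$, and $m(t_0+1)=0$.
\end{pf}

From now on $\Sigma_i$ is the sequence in the Main Theorem. We may assume that $\beta_0/2\le\beta_i\le2\beta_0$. The letters $C$ and $\kappa$ denote large and small positive constants which depend only on $M,\beta_0,q,C_1,g_0$. Given $p\in M$, put $X=F-p$ and $r=|X|$, and let $X^\perp$ be the part of $X$ normal to the surface in $\mathbb R^n$. For $0<s\le\frac14$, let $\eta_s$ be the function which is $1$ for $r\le s$, is $0$ for $r\ge\sqrt s$, and is linear in $\log r$ in between.

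\begin{theorem}\label{thm-est}
On each $\Sigma_i$, and for each $p\in M$,
\begin{gather}
|\Phi|+f\le C,\qquad |\HH|+|\nabla I|\le C|\nabla\Phi|,\label{est1}\\
\int|\nabla\Phi|^2+\int|\bA|^2\le C,\label{est2}\\
\Area(\Sigma_i\cap B_s(p))\le Cs^2\quad(s>0),\qquad\int\frac{|X^\perp|^2}{r^4}\le C,\label{est3}\\
\int|\nabla\eta_s|^2+\int_{\Sigma_i\cap B_s(p)}|\nabla\Phi|^2\le\frac{C}{|\log s|}\quad(0<s\le\tfrac14).\label{est4}
\end{gather}
\end{theorem}

\begin{pf}
Since $u\le\beta_if$, (\ref{hyp}) gives $\Area\{u>t\}\le C_1(\beta_i/t)^q$ for $t>0$. So $|\Phi|\le C$ by Theorem \ref{thm-sup}. The rest of (\ref{est1}) follows from $I=\Psi_{\beta_i}^{-1}(\Phi)$ and (\ref{H}).

Integrating (\ref{Bochner}), we obtain
\begin{equation}\label{Willmore}
\int|\nabla\Phi|^2+\int|\bH|^2\le C\Area(\Sigma_i)\le CC_1 .
\end{equation}
The Gauss equation and the Gauss--Bonnet theorem give $\int|\bA|^2\le\int|\bH|^2+8\pi(g_0-1)$, and (\ref{est2}) follows.

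For (\ref{est3}) we use a variant of Simon's argument \cite{Si}. The field $Y=X/(r^2+s^2)$ satisfies
$$\int\frac{2s^2+2|X^\perp|^2}{(r^2+s^2)^2}=\int\operatorname{div}_{\Sigma_i}Y=-\int\langle\bH,Y\rangle\le\int|Y^\perp|^2+\frac14\int|\bH|^2,$$
and therefore
\begin{equation}\label{mono}
\int\frac{2s^2+|X^\perp|^2}{(r^2+s^2)^2}\le\frac14\int|\bH|^2 .
\end{equation}
The integrand is at least $1/(2s^2)$ on $B_s(p)$, which gives the area bound. Letting $s\to0$ gives the other bound.

By the area bound, each dyadic shell between the radii $s$ and $\sqrt s$ contributes at most $C|\log s|^{-2}$ to $\int|\nabla\eta_s|^2$. Hence $\int(\eta_s^2+|\nabla\eta_s|^2)\le C/|\log s|$. Multiplying (\ref{Bochner}) by $\eta_s^2$ and integrating by parts gives $\int\eta_s^2|\nabla\Phi|^2\le C\int(\eta_s^2+|\nabla\eta_s|^2)$. This proves (\ref{est4}).
\end{pf}

\begin{remark}\label{rmk-conn}
Taking $p\in\Sigma_i$ and $s\to0$ in (\ref{mono}) gives $\int|\bH|^2\ge2\pi$, so $\Area(\Sigma_i)\ge\kappa$ by (\ref{Willmore}). If the $\Sigma_i$ are allowed to be disconnected, they therefore have a bounded number of components, which can be treated one at a time.
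\end{remark}

\section{Small Energy Regularity}

In this section $\Sigma$ is any $\beta$-symplectic critical surface with $\beta_0/2\le\beta\le2\beta_0$ and $|\Phi|\le C$, properly immersed in a neighborhood of the closed ball under consideration.

\begin{lemma}\label{lem-der}
If $\lambda\ge1$ and $|\bA|\le2\lambda$ on $\Sigma\cap B_{1/\lambda}(p)$, then $|\nabla^k\bA|\le C(k)\lambda^{k+1}$ on $\Sigma\cap B_{1/(2\lambda)}(p)$ for every $k$.
\end{lemma}

\begin{pf}
Dilate by $\lambda$. This preserves $|\Phi|$, (\ref{CR}), (\ref{H}) and the bounds on the local geometry of $M$. Around any point of the smaller ball, in normal coordinates of $M$, the surface is the graph over a disc of fixed radius of a function $h$ with small gradient and bounded $C^2$ norm.

Suppose that $h$ is bounded in $C^{k,1/2}$, as it is for $k=1$. In a local frame of $\cL$, (\ref{CR}) is a linear Beltrami equation $\Phi_{\bar z}=b_1\Phi_z+b_0\Phi$, with $|b_1|\le\frac12$ and with $b_0,b_1$ bounded in $C^{k-1,1/2}$. By the interior Schauder estimate, $\Phi$ is bounded in $C^{k,1/2}$ on a smaller disc. By (\ref{H}), $\HH$ is then bounded in $C^{k-1,1/2}$. The formula for the mean curvature of a graph now bounds $g^{ab}\partial_a\partial_bh$ in $C^{k-1,1/2}$, where $g$ is the induced metric. So $h$ is bounded in $C^{k+1,1/2}$ on a smaller disc, and we conclude by induction.
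\end{pf}

\begin{theorem}\label{thm-small}
There is $\varepsilon_1>0$ such that, if $\xi\in\Sigma$, $0<s\le1$ and $s|\bA|(\xi)\ge2$, then $\int_{\Sigma\cap B_s(\xi)}|\bA|^2\ge\varepsilon_1$.
\end{theorem}

\begin{pf}
As in \cite{CS}, let $\zeta$ maximize $(s-|F-F(\xi)|)|\bA|$ on $\Sigma\cap B_s(\xi)$. Put $\lambda=|\bA|(\zeta)$ and $d=s-|F(\zeta)-F(\xi)|$. Then
\begin{equation}\label{pick}
\lambda d\ge s|\bA|(\xi)\ge2,\qquad |\bA|\le2\lambda\ \text{ on }\Sigma\cap B_{d/2}(\zeta).
\end{equation}
By Lemma \ref{lem-der}, $|\nabla\bA|\le C\lambda^2$ on $\Sigma\cap B_{1/(2\lambda)}(\zeta)$. So $|\bA|\ge\lambda/2$ on a graphical disc about $\zeta$ of area at least $\kappa\lambda^{-2}$.
\end{pf}

\section{Compactness of $\beta$-Symplectic Critical Surfaces}

In this section we prove the Main Theorem. We use the Arzel\`a--Ascoli theorem for immersions (Langer \cite{La}; Breuning \cite{Br}, Theorem 1.3 and its extension to open sets): {\em if proper immersions into an open set of $\mathbb R^n$ have, on each compact subset, uniform bounds for the area and for each $|\nabla^k\bA|$, then a subsequence converges locally smoothly, after reparametrization, to a proper immersion (possibly empty).}

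\vspace{.1in}

\begin{pf}[Proof of the Main Theorem]
{\em Step 1. Convergence.} By (\ref{est2}), we may assume that the measures $|\bA_i|^2d\mu_i$ converge weakly to a finite measure $\nu$ on $M$. Let $\cS$ be the set of points having no neighborhood on which the $|\bA_i|$ are uniformly bounded. By Theorem \ref{thm-small}, $\nu(\{p\})\ge\varepsilon_1$ for $p\in\cS$, so $\cS$ is finite. Passing to a subsequence can only shrink $\cS$, and we pass to one for which it cannot shrink further.

By Lemma \ref{lem-der}, a subsequence converges smoothly away from $\cS$ to a properly immersed surface $\Sigma$. The estimates (\ref{est1})--(\ref{est4}) pass to the limit, and $\Sigma$ is $\beta_0$-symplectic critical.

We may also assume that the images of the $\Sigma_i$ converge in Hausdorff distance. The limit is the set $\Sigma\cup\cS$, and it is connected. It is not a single point, because $\omega$ is exact near a point while $\int_{\Sigma_i}\omega>0$. So it has no isolated points, and equals $\overline\Sigma$. This proves (1).

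\vspace{.1in}

{\em Step 2. Bubbles.} Fix $p\in\cS$. Along a subsequence there are $\xi_i\in\Sigma_i$ with $\xi_i\to p$ and $|\bA_i|(\xi_i)\to\infty$. Taking $s=|\bA_i|(\xi_i)^{-1/2}$ in (\ref{pick}), we get $\zeta_i\to p$ and $\lambda_i,d_i$ with $\lambda_id_i\to\infty$. The surfaces $\lambda_i(\Sigma_i-\zeta_i)$ have $|\bA|\le2$ on balls exhausting $\mathbb R^n$, and $|\bA|=1$ at the base point. By Lemma \ref{lem-der} and (\ref{est3}), they subconverge to a properly immersed surface in $T_pM$ with a non-flat component. For each $R$, (\ref{est1}) and (\ref{est4}) give
$$\int_{\Sigma_i\cap B_{R/\lambda_i}(\zeta_i)}|\nabla I|^2\longrightarrow0 .$$
This integral is scale invariant. So $I$ is constant on that component, which is therefore a holomorphic curve in $(T_pM,I)$. Treating the points of $\cS$ in turn proves (2).

\vspace{.1in}

{\em Step 3. The ends of $\Sigma$ at $p$ are punctured discs.} Since $\int_\Sigma|\bA|^2<\infty$, Theorem \ref{thm-small} with $s=r(\xi)/2$ shows that $r|\bA|\le4$ on $\Sigma$ near $p$. In particular $|\nabla X^\perp|\le Cr|\bA|\le C$ there. At a critical point $\xi$ of $r$ we have $|X^\perp|=r$. Hence $|X^\perp|\ge r/2$ on a graphical disc about $\xi$ which lies in $B_{2r(\xi)}(p)$ and has area at least $\kappa r(\xi)^2$. This disc contributes a fixed positive amount to the convergent integral $\int_\Sigma|X^\perp|^2r^{-4}$, which is impossible if $r(\xi)$ is small.

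Thus for small $\rho$ the function $r:\Sigma\cap B_\rho(p)\to(0,\rho)$ is a proper submersion, and $\Sigma\cap B_\rho(p)$ is a finite union of annuli. Each is conformal to some $\{a<|z|<b\}$, with $r\to0$ as $|z|\to a$. Fix $b'\in(a,b)$. For small $s$, the function $\eta_s$ is $1$ near $|z|=a$ and $0$ on $|z|=b'$. If $a>0$, its Dirichlet integral is at least $2\pi/\log(b'/a)$, contrary to (\ref{est4}). So $a=0$.

\vspace{.1in}

{\em Step 4. Removal of the singularities.} Consider the lift $U=(F,\Phi)$ of one end, on a small punctured disc $D\setminus\{0\}$. In normal coordinates at $p$ and a local frame of $\cL$, it is a bounded map into $\mathbb R^6$. Its Dirichlet integral is finite, because the area and $\int|\nabla\Phi|^2$ are. As a point has zero capacity, $U$ and the matrix $Q=\cJ_{\beta_0}(U)$ belong to $W^{1,2}(D)$. By (\ref{lift}) and $Q^2=-1$,
\begin{equation}\label{jac}
U_{xx}+U_{yy}=(QU_x)_y-(QU_y)_x=Q_yU_x-Q_xU_y
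\end{equation}
weakly on $D$. This Jacobian structure is familiar for pseudoholomorphic curves; see \cite{LR}, \cite{Li}.

Wente's lemma (\cite{We}; \cite{BC}, Lemma A.1) says that a $W^{1,2}$ function on $D$ is continuous if its Laplacian is a finite sum of terms $\varphi_x\psi_y-\varphi_y\psi_x$ with $\varphi,\psi\in W^{1,2}$. So $U$ and $Q$ are continuous. The first equality in (\ref{jac}) is unchanged if $Q$ is replaced by $Q-Q(0)$. Near $0$ it is therefore a linear, strongly elliptic system for $U$ in divergence form. Weak solutions of such a system are $C^{0,1/2}$ if the coefficients are continuous, and $C^{k+1,1/2}$ if they are $C^{k,1/2}$ (\cite{Gi}, Chapter III). As $Q$ is a smooth function of $U$, it follows that $U\in C^\infty(D)$. So $F$, $I$ and $\cos\alpha>0$ are smooth on $D$, and (\ref{lift}) holds there.

The computation (\ref{tension}), done in coordinates, now gives $|F_{xx}+F_{yy}|\le \mathrm{const}\,|dF|$ near $0$. A nonconstant map with this property cannot vanish to infinite order (Hartman--Wintner \cite{HW}). The first nonzero homogeneous term $G$ of the Taylor series of $F$ satisfies $G_y=I(0)G_x$, so $G=z^mv$ for the complex structure $I(0)$. This is (\ref{expansion}). If $m=1$, then $F$ is an embedding near $0$, and (\ref{EL}) holds at $0$ by continuity. This proves (3).

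\vspace{.1in}

{\em Step 5. The tangent cone.} By Step 4, $\lambda F_k(\lambda^{-1/m_k}z)\to z^{m_k}v_k$ locally smoothly on $\mathbb C$ as $\lambda\to\infty$, and $|F_k(z)|\ge\frac12|v_k||z|^{m_k}$ near $0$. So the dilations of $\Sigma$ about $p$ converge to $\sum m_kP_k$.

It remains to compare joined discs. Give $\cL$ the metric which is the orthogonal sum of the horizontal and vertical ones, and embed a compact region containing all the lifts $U_i(\Sigma_i)$ isometrically in a Euclidean space. Each $\cJ_{\beta_i}$ is orthogonal, so $U_i$ is a conformal immersion. Its mean curvature is at most $C$, by (\ref{tension}) with $(U_i,\cJ_{\beta_i})$ in place of $(F,I)$.

Let $s$ be small and let $W$ be a component of $\Sigma_i\cap\overline B_s(p)$. Let $V(t)$ be the area of the part of $U_i(W)$ within distance $t$ of one of its points. By (\ref{est3}) and (\ref{est4}),
$$V(t)\le\int_W\big(1+\tfrac12|\nabla\Phi|^2\big)\le\frac{C}{|\log s|}.$$
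Until this part reaches $U_i(\partial W)$, applying (\ref{MS}) to cutoffs of the distance gives $\sqrt V\le C(V'+V)$, hence $(\sqrt V)'\ge\kappa$, for almost every $t$. So $U_i(W)$ lies within $C|\log s|^{-1/2}$ of $U_i(\partial W)$.

If we take $s$ small and then $i$ large, $U_i(\partial W)$ lies in an arbitrarily small neighborhood of the finite set of points $\Psi_{\beta_0}(I_k)$ over $p$. The connected set $U_i(W)$ then lies near just one of these points. Thus $I_k=I_l$ for joined discs. Two complex lines in $(T_pM,I_k)$ coincide or meet only at the origin, and (4) is proved.
\end{pf}

\section{Appendix--Two Examples}

In this appendix we show that the qualifications in (2), (3) and (4) are necessary. Both examples consist of connected embedded minimal surfaces whose genus, area and constant K\"ahler angle do not depend on $i$. They therefore satisfy (\ref{EL}) for every $\beta$ and (\ref{hyp}) for every $q$.

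\begin{example}[A branch point]
The smooth cubics $y^2z=x^3+z^3/i$, $i=1,2,\dots$, in $\mathbb{CP}^2$ converge to the cuspidal cubic. Its only branch at the cusp is $t\mapsto(t^2,t^3)$. This is a smooth map with $m=2$, and its image is not a smoothly immersed surface.
\end{example}

\begin{example}[Planes meeting along a line]
Let $E=\mathbb C/(\mathbb Z+\sqrt{-1}\,\mathbb Z)$. Let $T=E\times E$ have the flat metric, the complex coordinates $x_1+\sqrt{-1}\,x_2$ and $x_3+\sqrt{-1}\,x_4$, and the corresponding complex structure $I$. The free isometric involution
$$\gamma(x)=(x_1+\tfrac12,\ x_3,\ x_2,\ -x_4)$$
preserves the form
$$\omega=\tfrac1{\sqrt2}(dx_1\wedge dx_2+dx_3\wedge dx_4+dx_1\wedge dx_3+dx_4\wedge dx_2),$$
which is the K\"ahler form of another parallel orthogonal complex structure $J$. So $M=(T/\gamma,\omega)$ is a closed K\"ahler surface. The $I$-holomorphic curves in $T$ project to minimal surfaces in $M$ with $\alpha=\pi/4$.

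Let $Z=\{0,\frac13,\frac23\}\subset E$ and $\Gamma=(Z\times E)\cup(E\times Z)$. Its translate $\Gamma_\tau=\Gamma+(0,\tau,0,\tau)$ satisfies
\begin{align*}
\Gamma_\tau&=\{x_1\in Z,\ x_2=\tau\}\cup\{x_3\in Z,\ x_4=\tau\},\\
\gamma\Gamma_\tau&=\{x_1\in Z+\tfrac12,\ x_3=\tau\}\cup\{x_2\in Z,\ x_4=-\tau\}.
\end{align*}
These two sets are disjoint for $0<\tau<\frac13$. The divisor $\Gamma_\tau$ is very ample, so by Bertini's theorem it is a limit of smooth connected $I$-holomorphic curves in its linear system. For $i\ge4$, choose such a curve so close to $\Gamma_{1/i}$ that it is disjoint from its image under $\gamma$, and so that these curves converge to $\Gamma$. Their projections $\Sigma_i$ are embedded in $M$ and converge to the image of $\Gamma$.

The image $p$ of the origin lies in $\cS$, since embedded surfaces cannot converge smoothly to two transverse sheets. Near the origin, $\Gamma\cup\gamma\Gamma$ is the union of the planes
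$$\{x_1=x_2=0\},\qquad\{x_3=x_4=0\},\qquad\{x_2=x_4=0\}.$$
These form the tangent cone at $p$, and the third meets each of the first two along a line. Moreover, every bubble at $p$ has K\"ahler angle $\pi/4$, so it is not $J$-holomorphic.
\end{example}

\end{document}
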